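# A short proof of Capitaine's theorem on the fluctuations of outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capitaine found the non-universal limit law of a simple outlier of a Hermitian polynomial in a complex Wigner matrix and a spiked diagonal matrix. We give a short proof. One Schur complement identity, applied to the unspiked rows, gives a crude estimate off the real axis. The mean value property on a circle moves this estimate to the real axis with no loss in $N$. The same identity, applied to the spiked row, gives the limit law. The proof needs only a finite fourth moment instead of a Poincaré inequality.

## 1. The theorem

**The matrices.** Let $(W_{ij})_{i,j\ge1}$ be a Hermitian array. Assume that the variables $W_{ii}$, $\sqrt2\,\Re W_{ij}$, $\sqrt2\,\Im W_{ij}$ ($i<j$) are i.i.d. with mean $0$, variance $1$ and finite fourth moment. Put $W_N=(W_{ij})_{i,j\le N}$ and $\kappa=\mathbb E|W_{12}|^4$.

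Let $A_N=\operatorname{diag}(d_1,\dots,d_N)$ be real and deterministic. The entry $d_1=\theta$ is fixed, and the others may depend on $N$. Assume that, for a compactly supported probability measure $\nu$,
$$\nu_N:=\frac1{N-1}\sum_{i\ge2}\delta_{d_i}\to\nu\ \text{ weakly},\qquad \max_{i\ge2}\operatorname{dist}(d_i,\operatorname{supp}\nu)\to0 .$$
This says that $\operatorname{diag}(d_2,\dots,d_N)$ converges strongly. For a self-adjoint $P\in\mathbb C\langle X_1,X_2\rangle$, set
$$M_N=P(W_N/\sqrt N,A_N).$$

**The linearization.** Fix any self-adjoint linearization of $P$ (see [2]). This means Hermitian matrices $\alpha,\beta,\gamma\in M_m(\mathbb C)$ such that
$$\gamma\otimes1+\alpha\otimes X_1+\beta\otimes X_2=\begin{pmatrix}0&u\\u^*&Q\end{pmatrix},\qquad P=-uQ^{-1}u^*,$$
with $Q$ invertible in $M_{m-1}(\mathbb C\langle X_1,X_2\rangle)$. For real $t$, write $b_t=te_{11}-\gamma$.

**The free model.** In a $C^*$-algebra with a faithful tracial state $\phi$, let $a$ and $a_N$ be self-adjoint with laws $\nu$ and $\nu_N$. Let $x$ be a standard semicircular element free from each of them. For $b\in M_m(\mathbb C)$ put, whenever the inverse exists,
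$$\mathcal R(b)=(b\otimes1-\alpha\otimes x-\beta\otimes a)^{-1},\qquad \omega(b)=b-\alpha\,(\mathrm{id}\otimes\phi)[\mathcal R(b)]\,\alpha ,$$
$$F(t)=\det(\omega(b_t)-\theta\beta).$$
Define $\mathcal R_N,\omega_N,F_N$ in the same way with $a_N$ in place of $a$.

Let $\rho\in\mathbb R\setminus\operatorname{spec}P(x,a)$ be a **simple zero** of $F$. Let $\mathcal I$ be a compact interval that contains $\rho$ in its interior, avoids $\operatorname{spec}P(x,a)$, and contains no other zero of $F$. Writing adj for the transposed comatrix, set
$$\omega_*=\omega(b_\rho),\qquad \Gamma=\operatorname{adj}(\omega_*-\theta\beta),\qquad K=\alpha\Gamma\alpha,$$
$$q(s)=\operatorname{Tr}[K(\omega_*-s\beta)^{-1}],\qquad h=(\operatorname{Tr}_m\otimes\mathrm{id})[\mathcal R(b_\rho)(K\otimes1)].$$
We will see that $q$ is defined on $\operatorname{supp}\nu$. The constants in the limit law are
$$c_1=\operatorname{Tr}\Big[\Gamma\Big(e_{11}+\alpha\,(\mathrm{id}\otimes\phi)[\mathcal R(b_\rho)(e_{11}\otimes1)\mathcal R(b_\rho)]\,\alpha\Big)\Big],$$
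$$c_2=\operatorname{Tr}(\Gamma\alpha),\qquad v=(\kappa-2)\int q^2\,d\nu+\phi(h^2).$$
Jacobi's formula for the derivative of a determinant gives $c_1=F'(\rho)\ne0$.

> **Theorem.** For large $N$, the function $F_N$ has exactly one zero $\rho_N$ in $\mathcal I$, and $\rho_N\to\rho$. With probability tending to one, $M_N$ has exactly one eigenvalue $\lambda_N$ in $\mathcal I$, counted with multiplicity. Define $\lambda_N$ arbitrarily otherwise. Then
> $$c_1\sqrt N\,(\lambda_N-\rho_N)\ \Longrightarrow\ c_2W_{11}+\mathcal G,$$
> where $\mathcal G\sim\mathcal N(0,v)$ is independent of $W_{11}$.

## 2. Previous work and what is new

For finite-rank additive deformations, Gaussian fluctuations of outliers were found by Péché [16] for the GUE. Non-universality was discovered by Capitaine, Donati-Martin and Féral [8]. Their results were extended, in particular to weaker hypotheses on the entries, in [17, 18, 12]. Full-rank additive deformations of the GUE were treated in [9].

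For general polynomials, Belinschi, Bercovici and Capitaine [5] located the outliers. Capitaine [7, Theorem 4.1] then proved the limit law above when the law of the entries satisfies a Poincaré inequality, which implies that all moments are finite. Her constants $C^{(1)}_\rho,C^{(2)}_\rho,v_\rho$ are $c_1,c_2,v$, and her $\rho_N$ is ours. Taking for $\mathcal I$ the closure of her window $(\rho-\tau,\rho+\tau)$, her $\lambda(N,\rho)$ equals $\lambda_N$ with probability tending to one. So the Theorem contains hers in full, and her GUE corollary follows by unitary invariance.

I know of no other proof of her theorem. Estimates like Proposition 2 below are also provided by the local law for Kronecker matrices [1], but that is a much heavier tool.

**What is new** is the proof, together with the extension to a finite fourth moment, the least moment assumption under which the formula for $v$ makes sense. From [7] we keep the reduction to a quadratic form by a Schur complement. The analysis that justifies this reduction, which is most of [7], is replaced as follows.

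| Used in [7] | Used here |
|---|---|
| Cumulant expansions imported from [6, Theorems 5.3, 5.7, Corollary 5.5], with further third-cumulant estimates | The Schur identity (3), needed anyway for the spike |
| Poincaré inequality and exponential concentration | Efron–Stein and Taylor's formula |
| Helffer–Sjöstrand calculus, and separate limiting arguments to reach the real axis | One average over a circle, and Weierstrass approximation |
| Subordination for the conditional expectation onto the algebra of $a$ | Not needed |
| The outlier theorem of [5], and the theorems of Vitali and Hurwitz | $C^1$ convergence of a real function |

The individual devices are classical and are credited where they appear.

## 3. Background

Let $X$ and $D$ be $W_N/\sqrt N$ and $A_N$ with the first row and column removed. The letter $C$ denotes constants that depend only on the fixed data of Section 1. We use three known facts, all of which are also used in [7].

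**(A) Strong convergence.** For every noncommutative polynomial $p$, almost surely
$$N^{-1}\operatorname{Tr}p(X,D)\to\phi(p(x,a)),\qquad \|p(X,D)\|\to\|p(x,a)\|.$$
This is [6, Theorem 1.2], which covers i.i.d. entries with finite fourth moment. Likewise $\phi(p(x,a_N))\to\phi(p(x,a))$ and $\|p(x,a_N)\|\to\|p(x,a)\|$, by Shlyakhtenko's appendix to [13]; see also [19].

This is the one substantial random matrix theorem we quote. It is already used in [7] to set up the statement, and it gives no rate. All quantitative estimates are proved below.

**(B) The Dyson equation** ([14, Chapters 9–10], [11, end of Section 3]). For any Hermitian $\alpha,\beta$ and any $b$ with $\Im b>0$, the matrix $\omega_N(b)$ is the unique solution $w$ with $\Im w>0$ of
$$w+\int\alpha(w-s\beta)^{-1}\alpha\,d\nu_N(s)=b .$$

**(C) Quadratic forms.** Let $y\in\mathbb C^n$ have independent entries with $\mathbb Ey_j=\mathbb Ey_j^2=0$, $\mathbb E|y_j|^2=1$ and $\mathbb E|y_j|^4=\kappa$. The variables $\bar y_jy_k-\delta_{jk}$ are orthogonal in $L^2$. Hence, for any deterministic matrix $B$,
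$$\mathbb E|y^*By-\operatorname{Tr}B|^2\le\kappa\operatorname{Tr}B^*B\le\kappa n\|B\|^2.\tag{1}$$
Suppose further that the $y_j$ have a fixed common law, that $B=B_n$ is Hermitian with bounded norm, and that $n^{-1}\sum_jB_{jj}^2\to\sigma_1$ and $n^{-1}\operatorname{Tr}B^2\to\sigma_2$. Then
$$n^{-1/2}(y^*By-\operatorname{Tr}B)\Longrightarrow\mathcal N\big(0,(\kappa-2)\sigma_1+\sigma_2\big).$$
See [4], or Baik and Silverstein's appendix to [8].

For convenience, the Appendix includes short proofs of this limit theorem and of the uniqueness in (B).

### Adding one row

If $T_{22}$ and the Schur complement $S=T_{11}-T_{12}T_{22}^{-1}T_{21}$ are invertible, then
$$\begin{pmatrix}T_{11}&T_{12}\\T_{21}&T_{22}\end{pmatrix}^{-1}=\begin{pmatrix}0&0\\0&T_{22}^{-1}\end{pmatrix}+\begin{pmatrix}1\\-T_{22}^{-1}T_{21}\end{pmatrix}S^{-1}\begin{pmatrix}1&-T_{12}T_{22}^{-1}\end{pmatrix}.\tag{2}$$

View $L(b)=b\otimes1-\alpha\otimes W_N/\sqrt N-\beta\otimes A_N$ as an $N\times N$ array of $m\times m$ blocks. For $J\subset\{1,\dots,N\}$, let $L^J$ be the principal submatrix indexed by $J$. When it is invertible, put
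$$R^J=(L^J)^{-1},\qquad \hat\omega^J=b-\frac1N\sum_{j\in J}\alpha R^J_{jj}\alpha .$$
We omit the superscript when $J=\{2,\dots,N\}$. Thus $R(b)=(b\otimes1-\alpha\otimes X-\beta\otimes D)^{-1}$.

For $i\notin J$, the Schur complement of $L^J$ in $L^{J\cup\{i\}}$ is
$$\hat\omega^J-d_i\beta-\frac{Z_i^J}{\sqrt N},\qquad Z_i^J=W_{ii}\alpha+\frac1{\sqrt N}\sum_{j,k\in J}(W_{ij}W_{ki}-\delta_{jk})\,\alpha R^J_{jk}\alpha .\tag{3}$$
Let $\mathbb E_J$ denote expectation conditional on $(W_{jk})_{j,k\in J}$. Row $i$ is independent of these entries. Applying (1) to each entry of $Z_i^J$ gives
$$\mathbb E_JZ_i^J=0,\qquad \mathbb E_J\|Z_i^J\|^2\le C(1+\|R^J\|^2).\tag{4}$$

## 4. A crude estimate off the real axis

We control two errors:
$$\Phi(b)=\hat\omega(b)-\omega_N(b),\qquad \Psi_i(b)=(\omega_N(b)-d_i\beta)R_{ii}(b)-1\quad(i\ge2).$$
The power of $\eta$ in the next statement is irrelevant, so we use only trivial resolvent bounds.

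**Proposition 1.** *Let $0<\eta\le1$, and suppose that $\Im b\ge\eta$ or $\Im b\le-\eta$. Then*
$$\mathbb E\|\Phi(b)\|\le\frac{C}{N\eta^{12}},\qquad \mathbb E\|\Psi_i(b)\|\le\frac{C}{\sqrt N\,\eta^{12}} .$$

*Proof.* Changing the signs of $b,\alpha,\beta$ if necessary, assume $\Im b\ge\eta$. An operator with imaginary part at least $\eta$ has an inverse of norm at most $1/\eta$ and with negative imaginary part. This applies to every $R^J$ and to $\mathcal R_N(b)$. Put
$$w=\mathbb E\hat\omega(b),\qquad G_i=(w-d_i\beta)^{-1}.$$
Then $\Im w\ge\eta$ and $\|G_i\|\le1/\eta$.

*Step 1: the variance.* Let $\xi$ have the law of $W_{11}$. For a function $f$ of one real variable,
$$|f(\xi)-f(0)|\le|f'(0)||\xi|+\|f''\|_\infty\xi^2,\qquad |f'(0)|\le|f'(\xi)|+\|f''\|_\infty|\xi|.$$
Squaring and taking expectations gives $\operatorname{Var}f(\xi)\le C(\mathbb E|f'(\xi)|^2+\|f''\|_\infty^2)$. By the Efron–Stein inequality, a function of independent copies $\xi_k$ of $\xi$ therefore satisfies
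$$\operatorname{Var}f\le C\sum_k\big(\mathbb E|\partial_kf|^2+\|\partial_k^2f\|_\infty^2\big).$$

Write $\alpha\otimes X=N^{-1/2}\sum_k\xi_kV_k$, where the $\xi_k$ are the $(N-1)^2$ i.i.d. real coordinates of the minor. The $V_k$ are Hermitian, have bounded rank and norm, and are orthogonal for the Hilbert–Schmidt product. Each entry of $\hat\omega-b$ has the form $f=N^{-1}\operatorname{Tr}(TR)$ with $T$ deterministic and $\|T\|\le C$. We have
$$\partial_kf=N^{-3/2}\operatorname{Tr}(RTR\,V_k),\qquad \partial_k^2f=2N^{-2}\operatorname{Tr}(TRV_kRV_kR).$$
Bessel's inequality gives $\sum_k|\partial_kf|^2\le CN^{-3}\|RTR\|_{HS}^2\le CN^{-2}\eta^{-4}$. Since $V_k$ has bounded rank, $|\partial_k^2f|\le CN^{-2}\eta^{-3}$. Hence
$$\mathbb E\|\hat\omega-w\|^2\le CN^{-2}\eta^{-6}.\tag{5}$$

*Step 2: the diagonal blocks.* This is the usual second-order Schur expansion (cf. [3]). Fix $i\ge2$ and let $J=\{2,\dots,N\}\setminus\{i\}$. By (2) and (3),
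$$(w-d_i\beta-\varepsilon_i)R_{ii}=1,\qquad \varepsilon_i=\frac{Z_i^J}{\sqrt N}+(w-\hat\omega)+(\hat\omega-\hat\omega^J).\tag{6}$$
By (2), the matrix $R-(0\oplus R^J)$ has rank at most $m$. Its norm is at most $2/\eta$, so $\|\hat\omega-\hat\omega^J\|\le C/(N\eta)$. The other two terms of $\varepsilon_i$ are centred. Thus (4) and (5) give
$$\|\mathbb E\varepsilon_i\|\le CN^{-1}\eta^{-1},\qquad \mathbb E\|\varepsilon_i\|^2\le CN^{-1}\eta^{-6}.\tag{7}$$
Iterating (6) gives $R_{ii}=G_i+G_i\varepsilon_iG_i+G_i\varepsilon_iG_i\varepsilon_iR_{ii}$. Since $G_i$ is deterministic,
$$\|\mathbb ER_{ii}-G_i\|\le CN^{-1}\eta^{-9}.$$

*Step 3: the mean.* Following Haagerup and Thorbjørnsen [10], we regard $w$ as an exact solution of the Dyson equation at a nearby point. Compare
$$b=w+\frac1N\sum_{i\ge2}\alpha(\mathbb ER_{ii})\alpha\qquad\text{with}\qquad b':=w+\frac1{N-1}\sum_{i\ge2}\alpha G_i\alpha .$$
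By Step 2, $\delta:=\|b'-b\|\le CN^{-1}\eta^{-9}$.

If $\delta\le\eta/2$, then $\Im b'\ge\eta/2$, so $w=\omega_N(b')$ by (B). The resolvent identity for $\mathcal R_N$ then gives $\|w-\omega_N(b)\|\le C\delta/\eta^2$. If $\delta>\eta/2$, the same bound holds because both $w$ and $\omega_N(b)$ lie within $C/\eta$ of $b$. In either case,
$$\|w-\omega_N(b)\|\le CN^{-1}\eta^{-11}.\tag{8}$$

The bound on $\Phi$ follows from (5) and (8). By (6), $\Psi_i=(\omega_N(b)-w+\varepsilon_i)R_{ii}$, so the bound on $\Psi_i$ follows from (7) and (8). ∎

## 5. Moving to the real axis

Choose a compact neighbourhood $\Sigma\subset\mathbb R$ of $\operatorname{spec}P(x,a)$ disjoint from $\mathcal I$, and let
$$\Omega_N=\{\|X\|\le3,\ \operatorname{spec}P(X,D)\subset\Sigma\}.$$
This event does not involve the first row of $W_N$. The norm convergence in (A) extends to continuous functions of $P$. Hence, almost surely, $\Omega_N$ holds for all large $N$. Also $\operatorname{spec}P(x,a_N)\subset\Sigma$ for large $N$. From now on $N$ is large.

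The Schur complement of $-Q$ in $b_t\otimes1-\alpha\otimes X_1-\beta\otimes X_2$ is $t-P$. By (2), the $m^2$ entries of the inverse are fixed polynomials in $X_1$, $X_2$ and $(t-P)^{-1}$. This has two consequences.

First, there is $r\in(0,1]$ such that, for all $t\in\mathcal I$,
$$\|\mathcal R_N(b_t)\|\le\frac1{2r},\qquad \|R(b_t)\|\le\frac1{2r}\ \text{ on }\Omega_N.\tag{9}$$

Second, let $t_N\to t$ in $\mathcal I$. Then $(t_N-s)^{-1}\to(t-s)^{-1}$ uniformly for $s\in\Sigma$, and the limit is a uniform limit of polynomials on $\Sigma$. So the convergence of traces in (A) gives
$$\omega_N(b_{t_N})\to\omega(b_t)\tag{10}$$
and, almost surely,
$$\frac1N\operatorname{Tr}\Big[\big((\operatorname{Tr}_m\otimes\mathrm{id})[R(b_{t_N})(K\otimes1)]\big)^2\Big]\to\phi\Big[\big((\operatorname{Tr}_m\otimes\mathrm{id})[\mathcal R(b_t)(K\otimes1)]\big)^2\Big].\tag{11}$$

**Proposition 2.** *Uniformly in $t\in\mathcal I$ and $i\ge2$,*
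$$\mathbb E\big[\mathbf 1_{\Omega_N}\|\Phi(b_t)\|\big]\le\frac CN,\qquad \mathbb E\big[\mathbf 1_{\Omega_N}\|\Psi_i(b_t)\|\big]\le\frac C{\sqrt N}.$$

*Proof.* On $\Omega_N$, the function $z\mapsto\Phi(b_t+z1)$ is analytic for $|z|<2r$, by (9). As in Newman's proof of the prime number theorem [15], we insert a factor that vanishes at the two bad points of the contour. The mean value property gives
$$\Phi(b_t)=\int_{|z|=r}\Big(1-\frac{z^2}{r^2}\Big)^{12}\,\Phi(b_t+z1)\,\frac{|dz|}{2\pi r}\qquad\text{on }\Omega_N .$$
On this circle, $|1-z^2/r^2|=2|\Im z|/r$. The factor therefore cancels the $\eta^{-12}$ in Proposition 1, applied with $\eta=|\Im z|$. Taking norms and expectations gives the first bound. The same argument applies to $\Psi_i$. ∎

## 6. Proof of the Theorem

Since $\mathbb P(\Omega_N)\to1$, we may work on $\Omega_N$. Let $y=(W_{j1})_{2\le j\le N}$.

**Step 1: a scalar equation.** Apply (3) with $i=1$, $J=\{2,\dots,N\}$ and $b=b_t$, and write $Z(t)=Z_1^J$. The Schur complement is
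$$\begin{aligned}S(t)&=b_t-\theta\beta-\frac{W_{11}}{\sqrt N}\alpha-\frac1N(\alpha\otimes y^*)R(b_t)(\alpha\otimes y)\\&=\omega_N(b_t)-\theta\beta-\frac{Z(t)}{\sqrt N}+\Phi(b_t).\end{aligned}\tag{12}$$
Let $f_N(t)=\det S(t)$. Computing $\det L(b_t)$ by Schur complements in two ways gives
$$\det\big(-Q(W_N/\sqrt N,A_N)\big)\,\det(t-M_N)=\det L^J(b_t)\;f_N(t).$$
The first factor on each side is nonzero. So the eigenvalues of $M_N$ in $\mathcal I$ are the zeros of $f_N$, with multiplicity.

For any deterministic sequence $t_N\in\mathcal I$, we have $Z(t_N)=O_{\mathbb P}(1)$ by (4) and (9), and $\Phi(b_{t_N})=O_{\mathbb P}(1/N)$ by Proposition 2. Expanding the $m\times m$ determinant gives
$$f_N(t_N)=F_N(t_N)-\frac1{\sqrt N}\operatorname{Tr}\big[\operatorname{adj}(\omega_N(b_{t_N})-\theta\beta)\,Z(t_N)\big]+O_{\mathbb P}(1/N).\tag{13}$$

**Step 2: locating the zero.** The functions $f_N,F_N,F$ are real, being determinants of Hermitian matrices. By (10) and (13), $F_N\to F$ pointwise on $\mathcal I$, and $f_N\to F$ pointwise in probability.

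We have $\frac d{dt}R(b_t)=-R(b_t)(e_{11}\otimes1)R(b_t)$ and $\|y\|^2/N=O_{\mathbb P}(1)$. So (9) and the first line of (12) give $\sup_{\mathcal I}|f_N''|=O_{\mathbb P}(1)$. Similarly $\sup_{\mathcal I}|F_N''|\le C$. If a grid divides $\mathcal I$ into intervals of length $\ell$, every real $C^2$ function $g$ satisfies
$$\sup_{\mathcal I}|g'|\le\frac2\ell\max_{\text{grid}}|g|+\ell\sup_{\mathcal I}|g''| .$$
Apply this to $F_N-F$ and $f_N-F$, letting $N\to\infty$ and then $\ell\to0$. It follows that $F_N\to F$ in $C^1(\mathcal I)$, and $f_N\to F$ in $C^1(\mathcal I)$ in probability.

The only zero of $F$ in $\mathcal I$ is $\rho$, which is simple and interior. Hence $F_N$ has exactly one zero $\rho_N$ in $\mathcal I$, and $\rho_N\to\rho$. Likewise, with probability tending to one, $f_N$ has exactly one zero $\lambda_N$ in $\mathcal I$. This zero is simple, and $\lambda_N\to\rho$ in probability.

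By the mean value theorem, $-f_N(\rho_N)=(c_1+o_{\mathbb P}(1))(\lambda_N-\rho_N)$. Now take $t_N=\rho_N$ in (13). Then $F_N(\rho_N)=0$, and the adjugate tends to $\Gamma$ by (10). We obtain
$$\begin{aligned}(c_1+o_{\mathbb P}(1))\sqrt N(\lambda_N-\rho_N)&=\operatorname{Tr}[\Gamma Z(\rho_N)]+o_{\mathbb P}(1)\\&=c_2W_{11}+\frac{y^*By-\operatorname{Tr}B}{\sqrt N}+o_{\mathbb P}(1),\end{aligned}\tag{14}$$
where $B_{jk}=\operatorname{Tr}[KR_{jk}(b_{\rho_N})]$ on $\Omega_N$, and $B=0$ elsewhere. The matrix $B$ is Hermitian with $\|B\|\le C$. Moreover $W_{11}$, $y$ and $B$ are independent.

**Step 3: the limit law.** By (11), $N^{-1}\operatorname{Tr}B^2\to\phi(h^2)$ almost surely. For the diagonal of $B$, Proposition 2, (9) and (10) give
$$\max_{i\ge2}\ \mathbb E\Big[\mathbf 1_{\Omega_N}\big\|(\omega_*-d_i\beta)R_{ii}(b_{\rho_N})-1\big\|\Big]\to0.\tag{15}$$
In particular, for large $N$ and each $i\ge2$, the norm in (15) is at most $1/2$ for some outcome in $\Omega_N$. By (9), the deterministic matrix $\omega_*-d_i\beta$ then has an inverse of norm at most $1/r$. So all $d_i$ with $i\ge2$ lie in the closed set
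$$\{s\in\mathbb R:\ \omega_*-s\beta\text{ is invertible and }\|(\omega_*-s\beta)^{-1}\|\le1/r\}.$$
This set therefore contains $\operatorname{supp}\nu$, and $q$ is bounded and continuous on it. Multiplying by $(\omega_*-d_i\beta)^{-1}$ inside (15) gives $\max_{i\ge2}\mathbb E|B_{ii}-q(d_i)|\to0$. Hence
$$\frac1N\sum_{i\ge2}B_{ii}^2\to\int q^2\,d\nu\qquad\text{in probability}.$$

Every subsequence has a further subsequence along which this limit holds almost surely. Along it, (C) applies conditionally on the matrices $B$. Thus $N^{-1/2}(y^*By-\operatorname{Tr}B)\Rightarrow\mathcal N(0,v)$. This term is independent of $W_{11}$, and $c_1\ne0$, so (14) proves the Theorem. ∎

## Appendix. Proofs of two standard facts

**Uniqueness in (B).** Let $w_1,w_2$ be solutions. Put $Y_j=\Im w_j>0$, $G_j(s)=(w_j-s\beta)^{-1}$ and $\Delta=w_1-w_2$. Subtracting the two equations gives $\Delta=\int\alpha G_1\Delta G_2\alpha\,d\nu_N$. Taking imaginary parts of the equations gives, for some $c<1$,
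$$\int\alpha G_1Y_1G_1^*\alpha\,d\nu_N=Y_1-\Im b\le cY_1,\qquad \int\alpha G_2^*Y_2G_2\alpha\,d\nu_N=Y_2-\Im b\le cY_2 .$$
Let $\ell=\|Y_1^{-1/2}\Delta Y_2^{-1/2}\|$. For vectors $p_1,p_2$, Cauchy–Schwarz gives
$$|p_1^*\Delta p_2|\le\ell\int\|Y_1^{1/2}G_1^*\alpha p_1\|\,\|Y_2^{1/2}G_2\alpha p_2\|\,d\nu_N\le c\ell\,\|Y_1^{1/2}p_1\|\,\|Y_2^{1/2}p_2\|.$$
So $\ell\le c\ell$, and $\Delta=0$. ∎

**The limit theorem in (C).** We use a martingale argument, as Baik and Silverstein do. Let $T$ be the strictly lower triangular part of $B$. Halving the index set writes $T$ as a submatrix of $B$ plus a direct sum of two smaller triangular parts. By induction, $\|T\|\le\lceil\log_2n\rceil\,\|B\|$.

With $s=Ty$, we have $y^*By-\operatorname{Tr}B=\sum_k\zeta_k$, where
$$\zeta_k=B_{kk}(|y_k|^2-1)+2\Re(\bar y_ks_k)$$
are martingale differences. Since $\mathbb E|s_k|^4\le C(\sum_j|B_{kj}|^2)^2\le C$ and $s_k$ is independent of $y_k$, the $\zeta_k^2$ are uniformly integrable. This gives Lindeberg's condition.

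Put $\mu_3=\mathbb E[|y_1|^2\bar y_1]$. The average conditional variance is
$$\frac1n\sum_k\mathbb E[\zeta_k^2\mid y_1,\dots,y_{k-1}]=\frac{\kappa-1}n\sum_kB_{kk}^2+\frac2n\|Ty\|^2+\frac4n\Re\Big(\mu_3\sum_kB_{kk}s_k\Big).$$
The last term has second moment $O(\|T\|^2/n)\to0$. The middle term has variance $O(\|T\|^4/n)\to0$ by (1), and its mean is $n^{-1}(\operatorname{Tr}B^2-\sum_kB_{kk}^2)\to\sigma_2-\sigma_1$. So the sum converges in probability to $(\kappa-2)\sigma_1+\sigma_2$, and the martingale central limit theorem applies. ∎

## References

1. J. Alt, L. Erdős, T. Krüger, Yu. Nemish, *Location of the spectrum of Kronecker random matrices*, arXiv:1706.08343.
2. G. W. Anderson, *Convergence of the largest singular value of a polynomial in independent Wigner matrices*, Ann. Probab. 41 (2013).
3. Z. D. Bai, J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.
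4. Z. D. Bai, J. Yao, *Central limit theorems for eigenvalues in a spiked population model*, Ann. Inst. H. Poincaré Probab. Statist. 44 (2008).
5. S. T. Belinschi, H. Bercovici, M. Capitaine, *On the outlying eigenvalues of a polynomial in large independent random matrices*, arXiv:1703.08102.
6. S. T. Belinschi, M. Capitaine, *Spectral properties of polynomials in independent Wigner and deterministic matrices*, J. Funct. Anal. 273 (2017); arXiv:1611.07440.
7. M. Capitaine, *Non universality of fluctuations of outliers for Hermitian polynomials in a complex Wigner matrix and a spiked diagonal matrix*, arXiv:1810.04598.
8. M. Capitaine, C. Donati-Martin, D. Féral, *The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations*, Ann. Probab. 37 (2009), with an appendix by J. Baik and J. W. Silverstein.
9. M. Capitaine, S. Péché, *Fluctuations at the edges of the spectrum of the full rank deformed GUE*, Probab. Theory Related Fields 165 (2016).
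10. U. Haagerup, S. Thorbjørnsen, *A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group*, Ann. of Math. 162 (2005).
11. J. W. Helton, R. Rashidi Far, R. Speicher, *Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints*, Int. Math. Res. Not. (2007); arXiv:math/0703510.
12. A. Knowles, J. Yin, *The outliers of a deformed Wigner matrix*, arXiv:1207.5619.
13. C. Male, *The norm of polynomials in large random and deterministic matrices*, with an appendix by D. Shlyakhtenko, Probab. Theory Related Fields 154 (2012); arXiv:1004.4155.
14. J. A. Mingo, R. Speicher, *Free Probability and Random Matrices*, Springer, 2017.
15. D. J. Newman, *Simple analytic proof of the prime number theorem*, Amer. Math. Monthly 87 (1980).
16. S. Péché, *The largest eigenvalue of small rank perturbations of Hermitian random matrices*, Probab. Theory Related Fields 134 (2006).
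17. A. Pizzo, D. Renfrew, A. Soshnikov, *On finite rank deformations of Wigner matrices*, arXiv:1103.3731.
18. D. Renfrew, A. Soshnikov, *On finite rank deformations of Wigner matrices II: delocalized perturbations*, arXiv:1203.5130.
19. G. Pisier, *Strong convergence for reduced free products (Remarks on a result by Paul Skoufranis)*, arXiv:1203.3186.
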